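# Optimal and higher coherent presentations of 0-Hecke monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yudin used decreasing diagrams to obtain a coherent presentation of the 0-Hecke monoid of a symmetric group. We give one for every Coxeter system and prove that it has the least possible numbers of generators, relations and 3-cells. It is smaller than Yudin's in type $A_n$ for every $n\ge2$. We also prove a coherence theorem in all dimensions for a class of non-terminating rewriting systems, with no decreasingness hypothesis. It yields a presentation of every 0-Hecke monoid as an ∞-category.

## 1. Introduction

A monoid presentation $(X,R)$ freely generates a strict monoidal groupoid $\mathcal G$. Its objects are the words in $X$. Its morphisms are zigzags of rewriting steps, modulo cancellation and interchange of disjoint steps. A *3-cell* is an equation between parallel morphisms of $\mathcal G$. Call a groupoid *thin* if all its parallel morphisms are equal. Given a set $Z$ of 3-cells, $(X,R,Z)$ is a *coherent presentation* if the monoidal quotient $\mathcal G/Z$ is thin.

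This agrees with Yudin's definition by actions on categories. In one direction, the proof of [Y, Theorem 6.3] derives his condition from thinness. In the other, let $\mathcal G/Z$ act on itself and apply [Y, Proposition 6.2].

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{st})$. A subset $T\subseteq S$ is *spherical* if the subgroup $W_T$ is finite. Write $\langle st\rangle_k$ for the alternating word $sts\cdots$ of length $k$. The *0-Hecke monoid* $H$ has generators $S$ and relations
$$\mu_s:ss\to s,\qquad \beta_{st}:\langle st\rangle_m\to\langle ts\rangle_m\quad(m=m_{st}<\infty).$$
There is one braid relation for each unordered spherical pair, and $\beta_{ts}=\beta_{st}^{-1}$.

### Previous results

Yudin's criterion [Y, Theorem 6.3] has three hypotheses:

- **(Y1)** The reachability preorder $\twoheadrightarrow$ on words is well-founded.
- **(Y2)** Some well-founded monomial preorder on rewriting steps makes all interchange squares decreasing.
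- **(Y3)** Every overlap of rules has a decreasing confluence diagram for that preorder.

Its conclusion is that these diagrams, together with all directed loops at semi-normal words, give a coherent presentation. Yudin deduces a coherent presentation of $H$ in type $A_n$ [Y, §7]. To my knowledge this is the best previous result on coherent presentations of $H$ with its standard relations.

Alleaume–Malbos [AM] and Dupont–Malbos [DM] gave related criteria in dimension 3. Gaussent–Guiraud–Malbos [GGM] found coherent presentations of Artin monoids, extending work of Tits [Ti].

In all dimensions, Henry [He] showed that Brown's collapsing scheme [Br] turns a confluent *terminating* system into an ∞-categorical presentation. Tao–Travkin [TT] reduce Hecke ∞-categories to their finite-type parabolic pieces. De Concini–Salvetti [DS] built a classifying space of $W$ with cells indexed by flags of spherical subsets. Benson [Be] found the minimal resolution of the trivial module over the nilCoxeter algebra of type $A$, and stated the analogous results for other finite types.

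### New results

Let $\kappa$ be the number of unordered pairs with $m_{st}=2$, let $\nu$ be the number with $3\le m_{st}<\infty$, and let $\tau$ be the number of spherical triples.

**Theorem A.** *For every Coxeter system, the standard presentation of $H$ extends to an explicit coherent presentation with*
$$|S|\ \text{generators},\qquad |S|+\kappa+\nu\ \text{relations},\qquad |S|+\kappa+2\nu+\tau\ \text{3-cells}.$$
*Every finite coherent presentation of $H$, on any generators and relations, has at least this many cells in each of the three dimensions.*

In type $A_n$ the minimal number of 3-cells is therefore $\binom{n+1}{3}+2n-1$. Yudin uses two cells per commuting pair and three per pair with $m_{st}=3$, so we save at least $\binom n2$ cells. The lower-bound argument also gives a negative answer to a question in [Y, §7] (Corollary 3).

**Theorem B.** *Let $(X,R)$ be a confluent presentation of a monoid $M$ satisfying (Y1). Write $u\approx v$ if $u\twoheadrightarrow v\twoheadrightarrow u$. Suppose that $\approx$ preserves length and that $X^*/{\approx}$ is cancellative. Then the nerve of $M$ is the union of a filtration*
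$$\Delta^0=\mathcal Y_0\subseteq\mathcal X_1\subseteq\mathcal Y_1\subseteq\mathcal X_2\subseteq\mathcal Y_2\subseteq\cdots\tag{1}$$
*in which each $\mathcal X_n\subseteq\mathcal Y_n$ is inner anodyne, and $\mathcal X_n$ is obtained from $\mathcal Y_{n-1}$ by attaching one $n$-simplex along its boundary for each $n$-chain, as defined in §5.*

We call these simplices the *$n$-cells*. For a quasicategory $\mathcal D$, restriction $\mathrm{Fun}(\mathcal Y_n,\mathcal D)\to\mathrm{Fun}(\mathcal X_n,\mathcal D)$ is a trivial fibration [Lu, §2.3.2]. So a homotopy coherent action of $M$ is specified by one filler for each cell, and all remaining choices are contractible.

Theorem B replaces (Y2) and (Y3) by confluence, which they imply. It needs no family of loops, and it holds in every dimension. It adds a hypothesis on $X^*/{\approx}$, so it does not formally contain Yudin's criterion. That hypothesis holds for the system Yudin uses, where $X^*/{\approx}$ is a free partially commutative monoid. For terminating systems the theorem specialises to the Brown–Henry theorem for monoids.

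**Theorem C.** *For $n\ge1$ put*
$$r_n=\sum_{\emptyset\ne T\text{ spherical}}\binom{n-1}{|T|-1}.$$
*The nerve of $H$ has a filtration (1) with exactly $r_n$ cells of dimension $n$. Every Iwahori–Hecke algebra of $(W,S)$, over any commutative ring and with any parameters, has a free bimodule resolution of rank $r_n$ in degree $n$. For the generic algebra these ranks are minimal in every degree.*

For finite $W$ we have $r_n=\binom{n+|S|-1}{n}$. Minimality for the monoid $H$ itself is claimed only in Theorem A.

## 2. Preliminaries

In a monoid, write $a\preccurlyeq b$ if $b=ac$ for some $c$, and call $a$ a *prefix* of $b$. Let $B^+$ be the Artin monoid, presented by the braid relations alone, with length function $\ell$. Put $L(b)=\{s\in S:s\preccurlyeq b\}$.

Reduced words embed $W$ in $B^+$ as a subset, whose elements we call *reduced*. Products of these elements are taken in $B^+$. For spherical $T$, let $\Delta_T\in W$ be the longest element of $W_T$. We use the following standard facts; see [BS], [BB, §§2.4, 3.3] and [Hu, §7.1].

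- **(F1)** $B^+$ is cancellative. We have $T\subseteq L(b)$ if and only if $T$ is spherical and $\Delta_T\preccurlyeq b$.
- **(F2)** An element of $B^+$ is non-reduced if and only if it has the form $xssy$ with $s\in S$. The projection $B^+\to H$ restricts to a bijection $W\to H$.
- **(F3)** For spherical $T$ and $y\in W$, we have $\Delta_Ty\in W$ if and only if $L(y)\cap T=\emptyset$.

The two sides of each defining relation contain the same letters. Hence each element of $B^+$ or $H$ has a well-defined *support* in $S$, and the support of a product is the union of the supports.

Suppose that $\mathcal N$ is a thin monoidal subgroupoid of a strict monoidal groupoid $K$, and contains all the objects. We may then *collapse* $\mathcal N$ by identifying objects along its unique isomorphisms. The result is a strict monoidal groupoid, and the projection from $K$ is fully faithful.

## 3. The coherent presentation

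We begin with three families of 3-cells. For $s\in S$, take
$$A_s:\qquad \mu_s\circ(s\mu_s)=\mu_s\circ(\mu_ss).$$

For an ordered pair $(s,t)$ with $2\le m=m_{st}<\infty$, put $p=\langle ts\rangle_{m-1}$ and let $s^*$ be the last letter of $\langle ts\rangle_m$. Thus $\beta_{st}:sp\to ps^*$. Take
$$E_{st}:\qquad (p\mu_{s^*})\circ(\beta_{st}s^*)\circ(s\beta_{st})=\beta_{st}\circ(\mu_sp).$$
Defining $t^*$ symmetrically, we have $\{s^*,t^*\}=\{s,t\}$.

A *braid path* is a zigzag of braid moves. It is *inner* if none of its moves involves the first letter. By cancellativity, two words for the same element of $B^+$ with the same first letter are joined by an inner path.

For a spherical triple $T=\{r,s,t\}$, use (F1) to choose words $z_{rs},z_{st},z_{tr}$ such that the moves
$$\beta_{rs}z_{rs},\qquad\beta_{st}z_{st},\qquad\beta_{tr}z_{tr}$$
act on words for $\Delta_T$. Join these three moves cyclically by inner paths. The Zamolodchikov cell $Z_T$ says that the resulting loop is the identity.

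Let $P^0$ be the standard presentation together with all the cells $A_s$, $E_{st}$ and $Z_T$.

**Proposition 1.** *$P^0$ is coherent.*

*Proof.* Let $K$ be the quotient groupoid.

**Step 1: parallel braid paths are equal in $K$.** This step is the theorem of [Ti, GGM], and we include its proof. We induct on the length of the element $b\in B^+$ represented.

For $a\in L(b)$, induction shows that any two words for $b$ starting with $a$ are joined by a unique inner morphism. Identify all these words to one object $[a]$.

The remaining moves are $\beta_{ac}z$, where $a\ne c$ lie in $L(b)$ and $b=\Delta_{\{a,c\}}z$. Such a word $z$ exists by (F1), and any two choices are joined by a braid path. By interchange, all choices give the same morphism $\gamma_{ac}:[a]\to[c]$. Clearly $\gamma_{ca}=\gamma_{ac}^{-1}$.

For distinct $r,s,t\in L(b)$ we have $\Delta_{\{r,s,t\}}\preccurlyeq b$. Multiplying $Z_{\{r,s,t\}}$ on the right by a suitable word gives $\gamma_{st}\circ\gamma_{rs}=\gamma_{rt}$. So every composite from $[a]$ to $[c]$ equals $\gamma_{ac}$, or the identity if $a=c$.

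**Step 2: contractions.** Collapse the braid paths. The objects are now the elements of $B^+$. The morphisms are generated by the *contractions*
$$(x,s,y)=x\mu_sy:\ xssy\to xsy\qquad(x,y\in B^+).$$
The cells $A_s$ and $E_{st}$ become $s\mu_s=\mu_ss$ and $p\mu_{s^*}=\mu_sp$.

By (F2), every maximal sequence of contractions from $b$ ends at the same reduced element $\hat b$. We claim that all these sequences have the same composite $n_b$. It follows from the claim that every morphism $b\to b'$ equals $n_{b'}^{-1}\circ n_b$, which proves the proposition.

Induct on $\ell(b)$. For contractions $e:b\to b'$ and $e':b\to b''$, write $e\sim e'$ if $n_{b'}\circ e=n_{b''}\circ e'$. We may assume that $b$ is non-reduced, and must show that all contractions of $b$ are equivalent.

Say that $(x,s,y)$ has *type* $a$ if $a\preccurlyeq x$, or if $x=1$ and $s=a$. Every contraction of $b$ has at least one type, and its types lie in $L(b)$. Two statements therefore suffice.

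*(i) Contractions with a common type $a$ are equivalent.* Write $b=ab_1$. If $e=ae_1$ for a contraction $e_1$ of $b_1$, then induction gives
$$n_{b'}\circ e=n_{a\hat b_1}\circ(a\,n_{b_1}).$$
So all contractions of the form $ae_1$ are equivalent.

The only other possible contraction of type $a$ is $e=(1,a,y)$, where $b_1=ay$. If $ay$ is reduced, then $e$ is the only contraction of type $a$. Otherwise there are two cases.

- If $y=x'tty'$ is non-reduced, then $e\sim(aax',t,y')$ by interchange and induction.
- If $y$ is reduced, then $y=ay'$ by (F3), and $e=(a,a,y')$ by $A_a$.

In both cases $e$ is equivalent to a contraction of the form $ae_1$.

*(ii) For distinct $a,c\in L(b)$, some contraction of type $a$ equals one of type $c$.* Write $b=\Delta_{\{a,c\}}z$. If $z$ is non-reduced, a contraction inside $z$ has both types.

Otherwise (F3) shows that $z$ has $a$ or $c$ as a prefix. Name the pair $\{a,c\}=\{s,t\}$ so that $z=s^*z'$. Then $E_{st}$ gives $(1,s,pz')=(p,s^*,z')$. These contractions have types $s$ and $t$ respectively, because $p$ starts with $t$. ∎

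### One cell suffices for a commuting pair

Let $m_{st}=2$ and put $c=\beta_{st}:st\to ts$. Consider the groupoid on the letters $s,t$, modulo $A_s$ and $A_t$ only. The monoidal subgroupoid generated by $\mu_s,\mu_t$ is thin, by Proposition 1 for the infinite dihedral group. Collapse it, so that $ss=s$ and $tt=t$ hold strictly.

For $f:st\to ts$, put
$$\Phi(f)=(fs)\circ(sf),\qquad \Psi(f)=(tf)\circ(ft),$$
and let $d=\Psi(c)$. Then $E_{st}$ says $\Phi(c)=c$, and $E_{ts}$ says $d=c$. Define two automorphisms of $sts$:
$$\alpha=(sc)\circ c^{-1}\circ(cs),\qquad \theta=(sc)\circ c^{-1}\circ d\circ(sc)^{-1}.$$
Let $C_{st}$ be any lift to $\mathcal G$ of the equation
$$C_{st}:\qquad \alpha\circ(\theta s)=s\theta.$$
A lift is obtained by inserting $\mu_s^{\pm1}$ and $\mu_t^{\pm1}$ where needed.

**Proposition 2.** *Modulo $A_s$ and $A_t$, the cell $C_{st}$ implies both $E_{st}$ and $E_{ts}$.*

*Proof.* We have $s\alpha=\alpha s=s\alpha s=scs$. Multiplying $C_{st}$ by $s$ on both sides gives $(scs)\circ(s\theta s)=s\theta s$. Hence $scs=1$.

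Multiplying $C_{st}$ by $s$ on the left only now gives $s\theta s=s\theta$. Multiplying on the right only gives $\theta s=s\theta s$. So $C_{st}$ reduces to $\alpha=1$, which is $\Phi(c)=c$.

Interchange gives $(cts)\circ(stc)=(tsc)\circ(cst)$. Therefore
$$\Phi(d)=(tcs)\circ(cts)\circ(stc)\circ(sct)=(tcs)\circ(tsc)\circ(cst)\circ(sct)=\Psi(\Phi(c))=d.$$
Multiplying $d=(ds)\circ(sd)$ by $s$ on both sides gives $sds=1$. Hence $s\theta s=1$, and so $s\theta=\theta s=1$.

But $s\theta=(sd)\circ(sc)^{-1}$ and, since $scs=1$, also $\theta s=(cs)^{-1}\circ(ds)$. Thus $sd=sc$ and $ds=cs$. Finally $d=\Phi(d)=\Phi(c)=c$. ∎

In $P^0$, replace the two $E$-cells of each commuting pair by one cell $C_{st}$. The result is coherent and has $|S|+\kappa+2\nu+\tau$ 3-cells. This proves the first part of Theorem A.

## 4. Optimality

We use Euler-characteristic inequalities in the manner of Swan [Sw], refined by support. The input is the following known result.

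*For a coherent presentation $(X,R,Z)$ of a monoid $M$, with $\Lambda=\mathbb QM$, there is an exact sequence of bimodules*
$$\Lambda[Z]\Lambda\xrightarrow{\partial}\Lambda[R]\Lambda\xrightarrow{\partial}\Lambda[X]\Lambda\xrightarrow{\partial}\Lambda\otimes\Lambda\to\Lambda\to0.\tag{2}$$

Here $\Lambda[Y]\Lambda$ is the free bimodule on $Y$. We have $\partial[x]=x\otimes1-1\otimes x$, and a relation maps to the difference of the two-sided Fox derivatives of its sides. A 3-cell $f=g$ maps to $[f]-[g]$, where $[f]$ is the sum of the terms $\pm u[\rho]v$ over the steps $u\rho^{\pm1}v$ of $f$. See [KO], or [GM, §5.4], summing the natural systems there over the elements of $M$.

### Cohomology with a fixed support

Let $P$ be any finite coherent presentation of $H$. Give each generator, relation and 3-cell the support of the element of $H$ that its words represent.

Let $H_U$ be the submonoid of elements with support in $U\subseteq S$. The cells with support in $U$ form a coherent presentation of $H_U$, since no other cell can occur in a word representing an element of $H_U$. Let $F^U$ be the corresponding complex (2). Its basis element in degree 0 has empty support.

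Extend all these complexes to free resolutions, one degree at a time. In degree $n\ge4$, for each $U$ and each cycle of $F^U_{n-1}$, adjoin a basis element of support $U$ with that boundary. In every degree, $F^U$ is the free $\mathbb QH_U$-bimodule on the basis elements whose support is contained in $U$.

Fix a nonempty $T$ and a one-dimensional $\mathbb QH_T$-bimodule $V$. Let $C^*(V)$ be the complex of bimodule maps $F^T_*\to V$ that vanish on $F^U_*$ for all $U\subsetneq T$.

The dimensions $h^i(V)$ of its cohomology groups do not depend on $P$. Indeed, in the usual construction of comparison maps and homotopies between two resolutions, the image of a basis element of support $U$ can be chosen in the $U$-subcomplex, because that subcomplex is a resolution.

For $i=1,2,3$, let $c_i$ be the number of $i$-cells of $P$ with support exactly $T$. Then $C^0(V)=0$ and $\dim C^i(V)=c_i$. Let $z(V)\le c_3$ be the dimension of the space of 3-cocycles. Rank–nullity gives
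$$z(V)-c_2+c_1=h^3(V)-h^2(V)+h^1(V),\qquad c_2-c_1\ge h^2(V)-h^1(V).$$
The inequality is an equality when the differential $C^2(V)\to C^3(V)$ vanishes.

Mark the quantities for $P^0$ with a superscript $0$. Suppose that for $P^0$ this differential vanishes for some one-dimensional bimodule $V'$. Then for every $P$ and every $V$,
$$c_2-c_1\ge c_2^0-c_1^0,\qquad\text{and hence}\qquad c_3\ge z(V)\ge z^0(V).\tag{3}$$

### Calculation for $P^0$

The boundaries of the 3-cells are
$$\begin{aligned}
\partial A_s&=s[\mu_s]-[\mu_s]s,\\
\partial E_{st}&=s[\beta_{st}]+[\beta_{st}]s^*-[\beta_{st}]+p[\mu_{s^*}]-[\mu_s]p,\\
\partial Z_{\{r,s,t\}}&=[\beta_{rs}]z_{rs}+[\beta_{st}]z_{st}+[\beta_{tr}]z_{tr}+(\text{terms with a nontrivial left factor}).
\end{aligned}$$
Let $V_1=\mathbb Q$ be the trivial bimodule. Let $V_0=\mathbb Q$, with all generators acting by $0$ on the left and by $1$ on the right.

**Case $T=\{s\}$.** The differential $C^2\to C^3$ is zero for $V_1$, so (3) applies. It is nonzero for $V_0$, so $z^0(V_0)\ge1$ and $c_3\ge1$. Since $s$ is a product of generators of $P$, we have $c_1\ge1$. Then (3) gives $c_2\ge c_1\ge1$.

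**Case $T=\{s,t\}$ spherical.** The differential $C^2\to C^3$ is zero for $V_0$ and nonzero for $V_1$. So (3) gives $c_2\ge1$ and $c_3\ge1$.

Suppose further that $m_{st}\ge3$. Let $\tilde V$ have basis $v_1,v_2$, with left action
$$sv_1=sv_2=v_2,\qquad tv_1=v_1,\qquad tv_2=0.$$
Both operators are idempotent, and $ts$ acts as zero. Both sides of the braid relation contain $ts$, so this is an $H_T$-module. On the right let $s^*$ act by $1$ and $t^*$ by $0$. Then $V=\mathbb Qv_2$ is a sub-bimodule.

For $v\in\tilde V$, define $\varphi_v:F_2^T\to\tilde V$ by $[\beta_{st}]\mapsto v$ and $[\mu_s],[\mu_t]\mapsto0$. Then $\varphi_v\partial$ vanishes on $A_s$ and $A_t$, and
$$\bigl(\varphi_v\partial E_{st},\ \varphi_v\partial E_{ts}\bigr)=(sv,\ v-tv).$$
This pair is $(v_2,0)$ for $v=v_1$, and $(v_2,v_2)$ for $v=v_2$. So $\varphi_{v_1}\partial$ and $\varphi_{v_2}\partial$ are linearly independent elements of $C^3(V)$. They are cocycles because $\partial^2=0$. Hence $c_3\ge2$.

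**Case $T=\{r,s,t\}$ spherical.** Here $C^2=0$ for $P^0$, so (3) applies. Let $\varphi:F_2^T\to V_0$ send $[\beta_{rs}]$ to $1$ and the other relations to $0$. Then $\varphi\partial$ vanishes on all $A$-cells and $E$-cells, and equals $1$ on $Z_T$. It is a nonzero cocycle in $C^3(V_0)$, so $c_3\ge1$.

Summing these bounds over $T$ completes the proof of Theorem A. ∎

### Yudin's question

In type $A_n$, Yudin considers the system $\mathbf r''$ consisting of the rules $s_is_i\to s_i$, the rules $s_{i+1}s_is_{i+1}\to s_is_{i+1}s_i$, and the commutations in both directions. He leaves open whether it has decreasing critical diagrams to which his criterion applies directly.

**Corollary 3.** *For $n\ge3$, no preorder makes $\mathbf r''$ satisfy both (Y2) and (Y3).*

*Proof.* No rule increases length, so (Y1) holds. If (Y2) and (Y3) held, Yudin's theorem would give a coherent presentation consisting of overlap diagrams and directed loops.

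Restrict to words in $T=\{s_1,s_2,s_3\}$. For a zigzag $f$, let $\varphi(f)$ be the signed number of applications of $s_2s_1s_2\to s_1s_2s_1$ at the start of the word. Up to sign this is the $V_0$-valued invariant of the last case above. It is $\pm1$ on the loop $Z_T$. It suffices to show that $\varphi$ vanishes on the proposed cells, since it then vanishes on all their consequences.

A directed loop uses only commutations, because the other rules lower the sum of the indices. So $\varphi$ vanishes on it.

An overlap has length at most 5, so its diagram represents some $w\in H$ of length less than $6=\ell(\Delta_T)$. If a word for $w$ starts with $s$, then $sw=w$ in $H$, so $s\in L(w)$ by (F2) and (F3). By (F1), $L(w)\ne T$. Around the diagram the first letter therefore takes at most two values. So the signed number of changes from $s_2$ to $s_1$ is zero, and $\varphi$ vanishes. ∎

## 5. Coherence in all dimensions

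We prove Theorem B in a slightly more general form. A *reduction datum* for a monoid $M$ consists of:

- a left cancellative monoid $B$, with a homomorphism $\ell:B\to\mathbb N$ such that $\ell^{-1}(0)=\{1\}$;
- a well-founded strict partial order $<$ on $B$, such that $a<b$ implies $uav<ubv$;
- a surjective homomorphism $B\to M$, each fibre of which has a least element.

Under the hypotheses of Theorem B, take $B=X^*/{\approx}$, and let $a<b$ if $b\twoheadrightarrow a$ and $a\ne b$. Cancellativity makes this order strictly compatible with products. Each fibre has a minimal element by (Y1), and it is the least element by confluence.

Let $G\subseteq B$ be the set of least elements, which we identify with $M$ as a set. Products below are taken in $B$. Compatibility of the order shows that every factor of an element of $G$ lies in $G$. In particular $1\in G$.

**Chains.** We recursively define tuples called *chains*. Each chain $c$ carries a set $I(c)\subseteq G\setminus\{1\}$. We write $\operatorname{Next}(c)$ for the set of $\preccurlyeq$-minimal elements of $I(c)$, and choose a well-order on it.

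- The empty tuple is a chain, with $I(\,)=G\setminus\{1\}$.
- If $c$ is a chain and $x\in\operatorname{Next}(c)$, then $(c,x)$ is a chain, with
$$I(c,x)=\{y\in G:\ xy\notin G,\ \text{or}\ x'\preccurlyeq xy\text{ for some }x'\in\operatorname{Next}(c)\text{ earlier than }x\}.$$

We have $1\notin I(c,x)$ because $\operatorname{Next}(c)$ is an antichain for $\preccurlyeq$. Each $I(c)$ is upward closed in $(G,\preccurlyeq)$, so it consists exactly of the elements of $G$ with a prefix in $\operatorname{Next}(c)$. An *$n$-chain* is a chain with $n$ entries.

When $B$ is free, the second alternative in $I(c,x)$ never occurs, and chains are Brown's essential cells. That alternative is modelled on the order complex of Dehornoy–Lafont [DL].

**Theorem 4.** *Let a reduction datum for $M$ be given.*

*(a) The nerve of $M$ has a filtration (1) whose $n$-cells are the $n$-chains.*

*(b) Let $\Lambda$ be an algebra over a commutative ring, with a basis $(e_g)_{g\in G}$ such that $e_1=1$. Suppose that $e_xe_y=e_{xy}$ when $xy\in G$, and that otherwise $e_xe_y$ is a linear combination of elements $e_g$ with $g<xy$. Then $\Lambda$ has a free bimodule resolution whose basis in degree $n$ is the set of $n$-chains.*

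*Proof.* **The matching.** The nondegenerate $n$-simplices of the nerve are the tuples $\sigma=(g_1,\dots,g_n)$ in $G\setminus\{1\}$. An outer face deletes an end entry. The inner face $d_i$ replaces $g_i,g_{i+1}$ by the least element in the fibre of $g_ig_{i+1}$.

Suppose $\sigma$ is not a chain, and let $c=(g_1,\dots,g_j)$ be its longest initial chain. Call $\sigma$ *redundant* if $g_{j+1}\in I(c)$, and *collapsible* otherwise. A collapsible simplex has $j\ge1$.

If $\sigma$ is redundant, let $x$ be the earliest element of $\operatorname{Next}(c)$ that is a prefix of $g_{j+1}$. Write $g_{j+1}=xy$. Then $y\in G$ is unique, and $y\ne1$ by maximality of $c$. Put
$$\sigma^+=(c,x,y,g_{j+2},\dots,g_n),\qquad\lambda(\sigma)=(c,x).$$
The choice of $x$ gives $y\notin I(c,x)$. So $\sigma^+$ is collapsible, with longest initial chain $(c,x)$. Its inner face $d_{j+1}\sigma^+$ is $\sigma$.

Conversely, let $(c,x,y,\dots)$ be collapsible with longest initial chain $(c,x)$. Then $xy\in G$, and $x$ is the earliest prefix of $xy$ in $\operatorname{Next}(c)$. Since $x$ is a proper prefix, $xy\in I(c)\setminus\operatorname{Next}(c)$. So $(c,xy,\dots)$ is redundant and is matched with the given simplex. Thus $\sigma\mapsto\sigma^+$ is a bijection from redundant $n$-simplices to collapsible $(n+1)$-simplices.

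**A well-founded relation.** For $a,b\in B$, write $a\sqsubset b$ if $a<b$ or $a$ is a proper factor of $b$. This relation is well-founded. To see this, take a descending sequence and restore to each term the left and right factors deleted before it. The resulting sequence is constant at factor steps and strictly decreasing at $<$-steps. So there are finitely many $<$-steps, and after the last one the length decreases at every step.

Order the chains with at most $n$ entries lexicographically, declaring a proper extension of a chain to be smaller than that chain. This is a well-order, as one sees by padding each chain to length $n$ with a largest symbol.

Define the *weight* $\operatorname{wt}(\sigma)=g_1\cdots g_n\in B$. For redundant $n$-simplices, put $\sigma'\lhd\sigma$ if either $\operatorname{wt}(\sigma')\sqsubset\operatorname{wt}(\sigma)$, or the weights are equal and $\lambda(\sigma')$ is smaller than $\lambda(\sigma)$. This relation is well-founded.

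**Claim.** *If $i\ne j+1$ and $\sigma'=d_i\sigma^+$ is redundant, then $\sigma'\lhd\sigma$.*

Write $\sigma^+=(h_1,\dots,h_{n+1})$. It has the same weight as $\sigma$. An outer face replaces the weight by a proper factor. An inner face with $h_ih_{i+1}\notin G$ lowers the weight for $<$. In the remaining cases $h_ih_{i+1}\in G$ and the weight is unchanged.

If $i>j+1$, then $\sigma'$ begins with the chain $\lambda(\sigma)$. So $\lambda(\sigma')$ properly extends $\lambda(\sigma)$ and is smaller.

If $i\le j$, put $c'=(h_1,\dots,h_{i-1})$. We have $h_{i+1}\in I(c',h_i)$ and $h_ih_{i+1}\in G$. So $h_ih_{i+1}$ has a prefix in $\operatorname{Next}(c')$ earlier than $h_i$. It does not itself lie in $\operatorname{Next}(c')$, since $h_i$ is a proper prefix. Hence $\lambda(\sigma')=(c',x')$ with $x'$ earlier than $h_i$. This proves the claim.

**Proof of (a).** Let $\mathcal Y_n$ be generated by all simplices of dimension at most $n$ and the collapsible $(n+1)$-simplices. Let $\mathcal X_n$ be generated by $\mathcal Y_{n-1}$ and the $n$-chains. The boundaries of the $n$-chains lie in $\mathcal Y_{n-1}$. Also $\mathcal Y_0=\Delta^0$, since no 1-simplex is collapsible.

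The nondegenerate simplices of $\mathcal Y_n$ outside $\mathcal X_n$ form the pairs $(\sigma,\sigma^+)$ with $\sigma$ redundant of dimension $n$. Adjoin these pairs along a well-order extending $\lhd$. When a pair is reached, the claim shows that all faces of $\sigma^+$ except $d_{j+1}\sigma^+=\sigma$ are already present. So the pair is adjoined by a pushout of an inner horn inclusion. Hence $\mathcal X_n\subseteq\mathcal Y_n$ is inner anodyne.

**Proof of (b).** This is the usual argument of algebraic Morse theory [Sk]. The normalised bar resolution of $\Lambda$ is free as a bimodule on the same tuples. The proof of the claim shows that $\partial\sigma^+$ is $\pm\sigma$ plus a bimodule combination of chains, collapsible tuples, and redundant tuples $\sigma'\lhd\sigma$.

By well-founded triangularity, replacing each redundant $\sigma$ by $\partial\sigma^+$ gives another basis. The elements $\sigma^+$ and $\partial\sigma^+$ therefore span a contractible subcomplex. The quotient is a resolution, and it is free on the chains. ∎

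Part (a) proves Theorem B.

## 6. The chains of a Coxeter system

Take $B=B^+$ and $M=H$, and let $a<b$ mean $\ell(a)<\ell(b)$. By (F1) and (F2), this is a reduction datum with $G=W$. Fix a total order on $S$; below, $s<t$ for letters refers to this order.

A *flag* is a sequence $\Gamma=(T_1\supseteq\dots\supseteq T_k)$ of nonempty spherical subsets. Its *size* is $\sum_i|T_i|$. Flags of size $n$ with $T_1=T$ correspond to functions $T\to\mathbb Z_{>0}$ with sum $n$. So there are $r_n$ flags of size $n$.

If $s\notin T$ and $T\cup\{s\}$ is spherical, define $x_{T,s}\in W$ by $\Delta_Tx_{T,s}=\Delta_{T\cup\{s\}}$. By (F1), for $s\notin T$ and $y\in B^+$,
$$s\in L(\Delta_Ty)\iff T\cup\{s\}\text{ is spherical and }x_{T,s}\preccurlyeq y.\tag{4}$$

To a spherical set $T=\{t_1>\dots>t_q\}$ associate the tuple
$$\bigl(t_1,\ x_{\{t_1\},t_2},\ \dots,\ x_{\{t_1,\dots,t_{q-1}\},t_q}\bigr),$$
whose product is $\Delta_T$. Let $c(\Gamma)$ be the concatenation of the tuples for $T_1,\dots,T_k$.

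The weight of $c(\Gamma)$ is $\Delta_{T_1}\cdots\Delta_{T_k}$. This weight determines $\Gamma$: its support is $T_1$, and we can cancel $\Delta_{T_1}$ and repeat.

**Proposition 5.** *For suitable orders on the sets $\operatorname{Next}(c)$, the chains are exactly the tuples $c(\Gamma)$.*

*Proof.* We have $\operatorname{Next}(\,)=S$, with its chosen order. For a nonempty flag $\Gamma$, put $T=T_k$ and $U=T_{k-1}$, where $T_0=S$. We prove by induction on the size of $\Gamma$ that $c(\Gamma)$ is a chain and that
$$\operatorname{Next}(c(\Gamma))=T\ \sqcup\ \{x_{T,s}: s\in U,\ s<\min T,\ T\cup\{s\}\text{ spherical}\}.\tag{5}$$
We order this set by listing first the elements of $T$ in increasing order, then the $x_{T,s}$ in increasing order of $s$.

The right side of (5) is an antichain of nonidentity elements. Indeed, no element of $T$ is a prefix of $x_{T,s}$, by (F3). And $x_{T,s}\preccurlyeq x_{T,s'}$ gives $s\preccurlyeq\Delta_{T\cup\{s'\}}$, which forces $s=s'$.

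By (4), an element $y\in W$ has a prefix in this antichain if and only if
$$L(y)\cap T\ne\emptyset,\quad\text{or}\quad s\in L(\Delta_Ty)\text{ for some }s\in U\text{ with }s<\min T.\tag{6}$$
So it suffices to show that $I(c(\Gamma))$ is defined by (6).

Let $t=\min T$ and $T'=T\setminus\{t\}$. Let $\Gamma'$ be $\Gamma$ with its last set replaced by $T'$, or deleted if $T'$ is empty. Then $c(\Gamma)=(c(\Gamma'),x)$, where $x=t$ if $T'$ is empty and $x=x_{T',t}$ otherwise. By induction $x\in\operatorname{Next}(c(\Gamma'))$, so $c(\Gamma)$ is a chain.

*Suppose $T'$ is empty.* The elements of $\operatorname{Next}(c(\Gamma'))$ earlier than $t$ are the letters $s\in U$ with $s<t$. Also $ty\notin W$ if and only if $t\in L(y)$. So the definition of $I(c(\Gamma))$ is exactly (6).

*Suppose $T'$ is nonempty.* The elements earlier than $x$ are the letters of $T'$ and the elements $x_{T',s}$ with $s\in U$, $s<t$ and $T'\cup\{s\}$ spherical. Since $\Delta_{T'}x=\Delta_T$, two applications of (F3) give
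$$\bigl(xy\notin W\ \text{or}\ L(xy)\cap T'\ne\emptyset\bigr)\iff\Delta_Ty\notin W\iff L(y)\cap T\ne\emptyset.$$
By (4), one of the earlier elements $x_{T',s}$ is a prefix of $xy$ if and only if $s\in L(\Delta_Ty)$ for some $s\in U$ with $s<t$. Again we obtain (6).

This proves (5). The one-entry extensions of $c(\Gamma)$ allowed by (5) either append a singleton subset of $T$ to the flag, or add a new least element to $T$. Both have the form $c(\Gamma'')$ for a flag $\Gamma''$, so there are no other chains. ∎

**Proof of Theorem C.** The statement about the nerve follows from Theorem 4(a) and Proposition 5.

An Iwahori–Hecke algebra is defined by the braid relations and relations $e_s^2=a_se_s+b_s$, where the parameters agree on conjugate generators. It has a basis $(e_w)_{w\in W}$ [Hu, §7.1]. We have $e_xe_y=e_{xy}$ if $xy$ is reduced. Otherwise $e_xe_y$ is a combination of elements $e_w$ with $\ell(w)<\ell(x)+\ell(y)$. So Theorem 4(b) gives a resolution with ranks $r_n$.

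For minimality, first let $\Lambda$ be the nilCoxeter algebra over $\mathbb Q$, where $a_s=b_s=0$. It is graded by $B^+$. The contractible subcomplex in the proof of Theorem 4(b) is homogeneous, so our resolution is graded as well.

Apply $\mathbb Q\otimes_\Lambda-\otimes_\Lambda\mathbb Q$. The resulting complex has the chains as a basis, and its differential preserves weight. Distinct chains have distinct weights, so the differential is zero. Hence
$$\dim\operatorname{Tor}^\Lambda_n(\mathbb Q,\mathbb Q)=r_n,$$
in agreement with [Be] for finite $W$.

Finally, take any free bimodule resolution of the generic algebra over $\mathbb Z[a_s,b_s]$. It splits over the ground ring, so it specialises to a free bimodule resolution of $\Lambda$. Its rank in degree $n$ is therefore at least $r_n$. ∎
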